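# Universal Shape Replication Via Traps, Without Leader Election

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alseth, Hader, and Patitz showed that a single set of signal-passing tiles replicates every three-dimensional shape, without scaling, from unmarked inputs, and with junk of size at most 4. We give a shorter proof in which no computation starts on the input. Instead, the input drifts into a *trap* through a bent tunnel, and an argument about three points shows that whatever reaches the end of the tunnel is wholly inside. The trap supplies an origin and a single thread of control. One sweep, run in two directions, then reads the input and prints the copies.

## 1 Introduction

In tile self-assembly the target shape is usually fixed in advance and written into the tile set. In *shape replication* the tile set is fixed first, and must copy whatever assemblies are added to it. This requires a way of breaking bonds. Abel et al. [1] used enzymes, Chalk et al. [5] used repulsive glues, and Hendricks, Patitz, and Rogers [8] used the Signal-Passing Tile Assembly Model (STAM) [10], each for a restricted class of planar shapes. Alseth, Hader, and Patitz [2] then replicated all three-dimensional shapes in the STAM$^R$, where tiles may also rotate. We know of no other proof of their theorem.

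Their construction begins everywhere on the input at once. It fills out a bounding box and verifies the box with a shell, which must be undone whenever it was started too early. Thin shapes need separate treatment. A second shell elects a leader and a third supports deconstruction. An encoder and a decoder follow, with separate routines for different slices and rows.

We avoid these stages by letting the input come to the machine. A small rigid body can travel along a bent tunnel and a large one cannot, so a single binding at the end of the tunnel certifies that the whole input lies in a known region. An input that is too large binds instead to a two-pronged *gauge*, which causes larger traps to be built. Everything else is a sequential program with four commands.

Several ingredients are borrowed. From [2] we take corner gadgets, deconstruction by layers, the removal of each filler just before it would be covered, and the rule of two copies per input. Their leader election also exploits confinement, though in a cage grown around the input. Detachment is used to certify deactivation in [10], and to expose a trigger in [8]. Zig-zag simulation of Turing machines is standard (see [11]). Collision-free paths constrain assembly in [7], a single robot copies polyominoes in [6], and signal tiles simulate state-changing tiles in [4]. The tunnel is a relative of the moving sofa problem [9]. We use no result of these papers as a black box.

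Section 2 gives the model and our gadgets. Section 3 states and proves the theorem. Section 4 notes an extension and the costs of the method.

## 2 Definitions

### 2.1 Definition of the STAM$^R$ model

We follow [2]. A tile is a unit cube with any number of *glues* on each face. A glue has a positive strength and is `latent`, `on`, or `off`. Glues $\ell$ and $\ell^*$ that are on and face each other can bond. A bond fires the *signals* of its glues. A signal switches a glue of the same tile on (if it is latent) or off (permanently). It fires at most once and takes effect after an arbitrary delay.

A *supertile*, or *assembly*, is a set of tiles in $\mathbb Z^3$ connected by bonds, up to translation and rotation. A state is a multiset of supertiles. A step does one of four things: it joins two supertiles by bonds of total strength at least $\tau$, forms a further bond, executes a signal, or splits a supertile along a cut of strength less than $\tau$. A producible supertile is *terminal* if it can take part in no step.

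Supertiles move rigidly and continuously, and never overlap. They may be assembled inside or around one another. Our proofs allow for this but never rely on it.

A *shape* is a finite, nonempty, connected subset of $\mathbb Z^3$, up to translation and rotation.

**Definition 1.** An assembly is *uniformly covered* if all its exposed faces show the same strength-1 glue, and cells with the same arrangement of neighbors hold tiles of the same type.

**Definition 2.** A tile set $R$ is a *universal shape replicator* with junk bound $j$ if, for every finite set $S$ of shapes, some system with infinitely many copies of each tile of $R$ and of an input assembly of each shape in $S$ satisfies the following.

1. It yields infinitely many terminal assemblies of each shape in $S$.
2. Every other terminal assembly has at most $j$ tiles.
3. The number of assemblies of each shape in $S$ grows without bound.
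4. No non-terminal assembly grows without bound.

**Definition 3.** A system *finitely completes* with respect to a set of terminal assemblies if, for any positive finite counts of the inputs, there is an $m$ with the following property. When each tile type has a finite count of at least $m$, every assembly sequence is finite, and every maximal one produces the whole set.

The wording in [2] gives the inputs and the tiles the same count. Read literally, that condition fails for their construction too, since $m$ inputs that each need two tiles of one type can take one apiece and all stall. Their proof bounds the number of tiles used per input, and Definition 3 is the property this establishes.

### 2.2 STAM$^R$ Gadgets and Tools

We use $\tau=2$. A glue is *weak* if it has strength 1 and *strong* if it has strength 2. Starred glues are *plugs* and the others are *sockets*. A *tag* is a weak socket that is never switched off. Except on the tile $C$ below, the sockets of a free tile are latent until it has been attached.

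**Messages.** A tile sends a *message* by switching on a strong plug toward a neighbor known to be present. The bond fires signals in both tiles and switches the plug off. If the receiving socket is switched on by some event, the sender thereby waits for that event. We never begin to separate two tiles while a message between them is undelivered. With fresh glues for each step, a tile can follow any fixed finite decision tree.

**Anchors.** An *anchor* is a weak bond that is never switched off. Its plug is on the part that will leave. We use anchors to deal with delayed signals, by the following *anchor rule*: if strong bonds and anchors connect a supertile, then a split cuts one anchor and nothing else. Every other bond between the two parts has therefore really been switched off.

**Calls.** A tile *calls* by switching on a weak socket $a$, which that face never uses again. The *callee* arrives from solution with two weak plugs, $a^*$ and the plug $b^*$ of a nearby tag. Its type therefore reports which tag it found. The bond on $a$ sets up an anchor $u_a$ across the same face, and the anchor's bond starts the callee.

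The callee *returns* by sending a message to the caller. The caller then switches off $a$, and the callee switches off $b^*$. By the anchor rule both are off when the callee falls away. Hence the call is not answered twice, and the callee answers no other call.

To wait until a callee has left, the caller calls a *dummy* into the same cell. This is a single tile, with both plugs on one face, that returns at once.

**Pieces.** A tile bound by one face can have any of four spins, while two faces fix its orientation. A *piece* is a $2\times2\times1$ *brick*, or an *L* of three tiles, with all orientations prescribed. Each type of piece is made from its own tile types. Let $C,E_1,D,E_2$ be its tiles in cyclic order. The steps happen strictly in sequence.

1. $C$ calls two temporary tiles, the *jigs*, into the cells of $E_1$ and $E_2$. A jig binds by one face and shows a tag on its four side faces.
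2. $D$ binds to the two jigs, which fixes its orientation. It holds the second jig by a strong plug, tells the first to return, and switches off its plug toward the first.
3. $E_1$ enters the vacated cell, binding to tags of $C$ and $D$. It fastens itself to both by strong plugs.
4. $D$ releases the second jig in the same way, and $E_2$ replaces it.
5. For an L, $D$ is anchored to $E_1$, and the plugs of $E_1$ and $E_2$ toward $D$ are switched off.

The plugs with which the piece will bind come on last. Its own tags and call sockets stay latent until it is called. Thus $m$ copies of each tile type yield $m$ pieces. A piece acts as a unit by passing messages among its tiles.

**Welds.** Large objects are made of *solid* tiles. Each face of a solid tile has strong sockets $w$ (on) and $k$ (latent), and latent plugs $w^*$ and $k^*$. A tile *welds* a face by switching on both plugs there. It is *erased* by switching on $k$ on every face. Each face obeys two rules:

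- When $w$ is bound, weld this face.
- When $k^*$ is bound, switch on $k$, and switch off $w^*$ and $k^*$.

A weld begun by one tile is therefore answered by the other, and the answer shows that it is complete. If either tile is later erased, both copies of $k^*$ get bound, and the tiles part only when all four plugs are off. Each face has two independent sets of these glues, so it can be welded once during printing and once afterwards.

## 3 3D Shape Replication

**Theorem 1** (Alseth, Hader, and Patitz [2])**.** *The STAM$^R$ has a universal shape replicator $R$ with junk bound 4 whose inputs are uniformly covered, and whose systems finitely complete with respect to a set of terminal assemblies having the input shapes.*

We construct $R$ and an assembly $\alpha_s$ of each shape $s$, and deduce the theorem from two lemmas.

**Lemma 2.** *For every finite set $S$ of input shapes, the producible assemblies have bounded size. Each terminal one has at most 4 tiles or is $\alpha_s$ for some $s\in S$.*

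**Lemma 3.** *Take finitely many inputs and a sufficiently large finite supply of each tile type. Then every assembly sequence is finite, and every maximal one replaces each input of shape $s$, where $|s|\ge2$, by two terminal copies of $\alpha_s$.*

### 3.1 Input Assemblies

An input consists of solid tiles with all adjacent pairs welded. Every face shows the tag $g$, and on exposed faces nothing else is on. A tile's type records only which of its faces have neighbors, and otherwise treats all faces alike. So inputs are uniformly covered, and the orientations of their tiles carry no information. In free copies of these tile types, all glues are latent.

The first bond on $g$ switches on that face's socket $w$, its sockets for messages, and a strong socket `seed` that switches itself off when bound. A tile that welds to an input tile therefore also switches on a plug $g^*$, which its own bond switches off.

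### 3.2 Traps and Gauges

The *level* of a cell $(x,y,z)$ is $x+y+z$. A *scale* is a number $r\in\{1,4,16,\dots\}$. Gauges and traps, together called *devices*, are made of solid tiles. A device has two *fingertips* $F_1$ and $F_2$, each with $g^*$ on its top face. An assembly *docks* by binding to both. All adjacent tiles of a device are welded, except across those two faces.

**Gauges.** There is one gauge of scale $r$ for each integer vector $v$ with $|v_x|=r$, $|v_y|\le r$, and $|v_z|\le2r$. Put $P=(-r,-r-1,5r)$. The gauge consists of the floor $[-2r,0]\times[-2r-1,-1]\times\{0\}$ and two columns standing on it. The columns end in $F_1=P-e_z$ and $F_2=P+v-e_z$.

**Traps.** Take the cube $[-400r,0]\times[-400r-1,-1]\times[0,400r]$, with center $P$. Its bottom layer is the floor. Draw a path from $P$ up to $Q=P+30r\,e_z$, across to $Q'=Q+60r\,e_x$, and then in direction $+y$ out of the cube. Let $M$ be the midpoint of $QQ'$.

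```
    Q ------ M ------ Q'   then 200r in direction +y, to the mouth
    |
    |
    P
```

The *tunnel* consists of the cells of the cube that are within $\ell_\infty$-distance $r$ of this path and have level at least that of $P$. The *chamber* is the part of the tunnel with $x\le x(M)$.

There are two traps of scale $r$. Both have $F_1=P-e_z$. The first has $F_2=P+e_x-2e_z$. The second has $F_2=P+e_x-e_z$, and this cell is removed from its tunnel. The remaining cells of the cube form the *wall*. A trap is built as a full cube, with *soluble* tiles in the tunnel that later erase themselves.

Every device also has a *root* tile at the origin and a *ruler* occupying $(-1,0,0),\dots,(-n,0,0)$. Here $n\ge1$ is the device's number in a fixed computable enumeration.

**Lemma 4.** *An input $X$ with at least two tiles can dock with some device of each scale $r$.*

*Proof.* Let $p$ be a cell of $X$ of least level. Cyclic permutations of the axes are rotations that preserve levels, so we may apply them freely.

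Suppose some cell of $X$ is at $\ell_\infty$-distance at least $r$ from $p$. By connectivity some cell $q$ is at distance exactly $r$, and we may assume $|q_x-p_x|=r$. Let $p+v$ be the lowest cell of $X$ in the column of $q$. Then $v_z\le r$, and $v_z\ge-2r$ by the choice of $p$. Lower $X$ vertically onto the gauge for $v$ until $p=P$. The columns of the gauge meet nothing, because $X$ has no cell below $p$ or $p+v$. The rest of the gauge has level at most 0, while $X$ stays at level at least $3r-1$.

Otherwise $X$ can be translated along the tunnel, with $p$ following the path. Some neighbor of $p$ is in $X$, and we may assume it is $p+e_x$. Then $X$ docks with the first trap if $p+e_x-e_z\in X$, and with the second if not. ∎

The next lemma replaces the bounding box and its verification.

**Lemma 5.** *Let $K$ be a connected set of input tiles that has stayed intact since the start. If a tile of $K$ takes part in docking with a trap, then all of $K$ lies in the chamber.*

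*Proof.* Distances here are Euclidean. Suppose $K$ leaves the chamber. Follow a path through tile centers of $K$, from the center $a$ of the docking tile to the first center $c$ with $x(c)=x(M)$. The path stays within $50r$ of $a$, and it passes a center $b$ in the corner at $Q$. The points $a,b,c$ are within $2r$ of $P,Q,M$ respectively. Each vertex of the triangle $PQM$ is more than $21r$ from the opposite side. So each vertex of $abc$ is more than $17r$ from the opposite side.

The trap was once a full cube, and then $a$ was outside it. At some moment, therefore, $a$ was halfway along the last leg of the tunnel, $100r$ from either end. The whole path then lay in this straight leg, whose cross-section has diameter less than $5r$. Of $a,b,c$, the point with the middle $y$-coordinate was within $5r$ of the segment joining the other two. This contradicts the rigidity of $K$. ∎

### 3.3 A Machine That Places and Removes Tiles

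The machine starts from a root at the origin with one further tile, its *cap*, permanently bound beneath it. It works on solid tiles in the region $x\le0$, $y\le0$, $z\ge0$.

Order the cells by $z$, then $y$, then $x$. A cell $c$ is *open* if every solid tile whose $y$-coordinate is at least $y(c)$ comes before $c+e_z$. There are four commands.

- **PUT** places a given solid tile at $c$ and welds it to a given neighbor. If $c+e_x$ is occupied, the command may add "unless $\lambda$", for a tag $\lambda$ that occurs only on the tiles being worked on. If $c$ already holds a tile showing $\lambda$ on top, this is reported instead.
- **WELD** makes the non-input tile at $c$ weld to a given neighbor.
- **ASK** asks the input tile at $c$ whether the cell below it belongs to the input.
- **TAKE** erases and removes the tile at $c$.

**Lemma 6.** *Fix a Turing machine that issues commands at open cells and keeps the unfinished work connected to the root. A finite tile set executes its commands in order. When the Turing machine halts, the executing structure falls apart into pieces and single tiles.*

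*Proof.* The structure is a stack of nested calls to bricks. Each call is followed by a dummy call, so a caller proceeds only after its callee has left. The root makes the first call, and the callee reads a tag on the cap.

Each call socket, and each tag on a brick, names its direction and its cell modulo 10. A callee therefore finds its tag in only one of its four spins. Each call also determines, modulo 10, the cells of the brick that answers it.

*Computing.* The tape is a vertical column of horizontal bricks, with symbols shown as tags on their sides. It is copied to an adjacent column by passes that run alternately up and down. Each new brick is called by the previous one and reads its neighbor in the old column. The first brick of a pass, or a brick that extends the tape, reads its caller. A pass applies a finite-state transduction, so the resulting ribbon can run a Turing machine while moving in any horizontal direction. The main ribbon runs in direction $+y$ in the region $x,y\ge10$, and counts its columns on a spare track.

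*Reaching a cell.* For a command at $c$, the machine writes the command and a route on the tape above height $z(c)+3$. The last brick then calls a side ribbon. This ribbon uses the count to run back beside the main one. It then drops the part of the tape below height $z(c)+3$ and follows the route, first in direction $-x$ and then in direction $-y$.

Put $A=c+e_z$ and $B=A+e_x$. Two bricks are hung under the last column, offset by 0 or 1 in $x$ and in $y$ respectively, so that the lower one touches the $+y$ faces of $A$ and $B$. It calls a *tip*, which is a piece containing $A$ and $B$ with its call plug on $B$. Since $c$ is open, all these bricks can slide into place horizontally, and the tip can drop in from above.

*Executing the command.* For PUT, the tip is an L with $C$ at $A$ and the new tile $E_1$ at $c$. Once its weld is complete, the new tile switches off its plugs toward $C$.

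For "unless $\lambda$", the same call also accepts an upright brick whose lower row is $A,B$ and which has $\lambda^*$ under $A$. In its other three spins, this brick either overlaps $c+e_x$ or points $\lambda^*$ at a cell that holds none of the work. The L needs $c$ empty and the brick needs it occupied, so the answer is correct.

For the other commands, the tip is an upright brick that exchanges messages with the tile at $c$. In TAKE, that tile first anchors itself to the tip and is then erased. By the anchor rule, the tip cannot leave before the tile does.

The answer returns along the side ribbon, which falls away, and the main ribbon continues. On halting, the main ribbon returns in the same way. ∎

A temporary obstacle that shows none of the tags being read only delays a call.

### 3.4 Shape Printing and Scanning

Consider a box standing on a floor of solid tiles, with $N$ cells in each layer. Number its cells in the above order. A *row* is a line of cells in direction $x$. The first and last cells of the rows form the two *side walls*. Both procedures below maintain a *window* of about $N$ consecutive cells, all occupied and welded along rows. They rest on two facts.

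- **(A)** The part of the window in any row reaches a side wall, and the side walls stand on the floor. So the window is connected to the root.
- **(B)** Delete from a connected set all cells numbered above $t$. Each remaining component, unless it is the whole set, has a cell adjacent to a deleted one. That cell is numbered in $(t-N,t]$.

**Printing.** To print a connected object, extend the floor to a fresh area. Choose a box there that contains the object with a margin of two cells. Cells in neither the object nor the side walls receive *fillers*. For $t=1,2,\dots$:

1. If cell $t-N$ holds a filler, TAKE it.
2. PUT tile $t$, and weld it to its predecessor in the row, if any. Weld a side-wall tile to the tile below, and make any welds that the object prescribes. If $t$ is directly above the object's last cell, weld it to that cell too.

All the cells addressed are open. By (B), each component of the unfinished object has a cell in $[t-N,t)$, and this cell is not the filler being taken. So by (A), nothing falls off early. Each filler leaves straight upward before the cell above it is filled, so none is sealed in.

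The finished object is released when the filler above its last cell is taken. After the sweep, the rest of the box is taken in reverse order.

We define $\alpha_s$ to be the result of printing $s$ from plain solid tiles with all adjacent pairs welded, in its lexicographically least orientation and at a fixed position modulo 10.

**Scanning.** Now let the box be a trap, with an input $X$ in its chamber held by $F_1$. The window $(t-N,t]$ is initially the top layer. Let $t$ decrease until only the floor remains, and put $u=t-N$ at each step.

1. If $t$ holds an input tile, ASK whether $u$ does too. If so, make sure that $u$ and $u+1$ are welded.
2. TAKE $t$.
3. If $u$ is not a wall cell, PUT a filler there unless $g$, and record the answer. Make sure that $u$ and $u+1$ are welded if they share a row.

Adjacent input tiles are already welded, so any missing weld can be begun by a non-input tile. Again all the cells addressed are open.

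We check that step 2 disconnects nothing. Each wall tile reaches the floor through earlier wall tiles: straight down if it is no higher than the tunnel's ceiling, and by way of a side wall otherwise. Fillers occur only in the window. Until $X$ loses a tile, it is held by $F_1$. After that, by (B), each of its components either has a cell in $(u,t)$ or contains $u$ with $t\in X$. The first case is covered by (A), and the second by step 1.

Every tunnel cell is tested, so by Lemma 5 the recorded cells are exactly those of $X$. An empty trap is scanned in the same way.

### 3.5 Starting the Machines

**Seeds.** A *primer* is an L with $g^*$ on its two inner faces. Each of these plugs is switched off by its own bond. A primer can bind to any input, for example around a cell of least level. It then falls off, having switched on `seed` sockets.

A free tile with the plug `seed*` binds to such a socket and is released as a *seed*. That bond switches on, on the same face, a strong plug `land*` and a strong socket for a cap. Whichever of these two binds first covers the face permanently. A seed that gets a cap becomes a root and starts a machine.

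**Arming a device.** Devices are printed upside down, by the rotation $(x,y,z)\mapsto(y,x,-z)$, so that the root is the last cell. The weld to the filler above the root switches on a cap socket on that face. A cap can therefore bind only after the device has left its printer.

The cap's bond sends messages along fixed paths of tiles. They switch on $g^*$ on $F_2$, and then $g^*$ and the socket `land` on top of $F_1$. In a trap they first enter a spanning tree of the soluble tiles, each of which erases itself after passing the message on.

**Triggering a device.** The top face of $F_1$ receives at most one permanent *cover*, in one of three ways.

- *Seed.* A seed binds to `land`.
- *Hit.* An assembly docks with a gauge. This switches off both plugs $g^*$ and opens a cap socket on $F_1$. A cap binds once that face is vacated.
- *Capture.* An assembly docks with a trap. Then $F_1$ *grips* the input tile above it. A grip is a weld in which the fingertip never switches off $w^*$, and erases itself when its $k^*$ is bound. The two tiles will thus be removed together.

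Once covered, $F_1$ reports the case to $F_2$. Then $F_2$ obtains a cover too, by a grip after a capture and by a cap otherwise. It forwards the report along the ruler to the root. A fingertip covered by a seed or a cap erases itself after reporting, and leaves with its cover.

As the report passes, the ruler tiles switch on a tag $h$, the root's cap switches on its tag, and the root starts a machine. Both fingertips have been covered by then, so a gauge starts its machine only after it has left the input.

**The program.** Every machine runs the following *job*.

1. Measure the ruler by "PUT unless $h$". Its length identifies the device, and is 0 for a seed.
2. In a gauge, take down the columns. In a trap, scan, and if a shape $s$ is found, print $\alpha_s$ twice.
3. After a hit on a gauge of scale $r$, print every device of scale $4r$. In all other cases, print every device of scale 1.
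4. Take up the floor and the ruler, keeping the remainder connected to the root, and halt.

This completes the description of $R$. It is finite, because there is one program and each tile relays boundedly many messages.

### 3.6 Proof of Correctness

A primer, seed, or gauge attached to an input tile is a *visitor*. A visitor shows no tag that a machine reads, and its release is pending from the moment it binds. Like soluble tiles and dummies, it is only a temporary obstacle.

We prove the next two lemmas by induction along an assembly sequence, so we may assume that all earlier steps were as described.

**Lemma 7.** *Supertiles combine only in the ways described above. In particular, a supertile contains tiles of at most one input, and at most one running machine.*

*Proof.* Call a plug *loose* if it is on and faces an empty cell. The plugs of messages and welds are never loose. By the anchor rule, any other plug that is told to switch off does so before it is uncovered. The one exception is a visitor's $g^*$, whose bond can be cut only by a split that removes that visitor alone. Loose plugs therefore occur only on the following.

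1. Unused tiles and pieces, seeds, and armed devices.
2. A used primer, or a device being armed or triggered, which has at most one loose $g^*$.
3. A returned callee, which has $a^*$ and $u_a^*$ on one face.
4. A tile dropped from an anchor, which has that anchor's plug.

The plugs in item 1 bind as described. Those in items 2–4 cannot reach strength 2 alone, since $a$ and $u_a$ are never exposed together. It remains to exclude two supertiles that contribute one weak plug each.

- Suppose one plug is $g^*$ or $h^*$. Its partner contains a removed solid tile, and the partner's loose plugs fit only bricks that have been called. No holder of a loose $g^*$ or $h^*$ contains such a brick.
- Suppose one plug belongs to the making of a piece. Unused tiles with plugs show no sockets, so it is on a spent jig or a dropped $D$. But the tags of these two match loose plugs only on unused tiles.
- All remaining plugs fit only called bricks. So the two supertiles are returned bricks, each of which made the call that the other answers. By positions modulo 10, the callee of either one would then have overlapped that brick's own caller, which was still in place. ∎

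**Lemma 8.** *No input is captured twice.*

*Proof.* Suppose $X$ was captured by a trap $T$ of scale $r$, and what remains of it docks with a trap $T'$ of scale $r'$. Docking needs two input tiles, and these are removed one at a time. So some docking tile $f$ is still part of the work in $T$. Let $K$ be its component in the remainder of $X$.

Suppose $r'\le r$. By Section 3.4, $K$ either rests on the fingertip $F_1$ of $T$ or has a tile in a row of the window. Either way, a tile of $K$ lies on a straight run of more than $100r$ tiles, leading to the floor or to a side wall. By Lemma 5, $K$ lies in the chamber of $T'$. But a straight run that meets this chamber and avoids the wall has at most $63r'$ cells, a contradiction.

Suppose $r'\ge4r$. Then what remains of the cube of $T$ lies inside the cube of $T'$, and hence in its tunnel. Measure levels in the coordinates of $T'$. No tunnel cell is more than one level below $f$. However, in $T$ the row just under $f$ still has both of its side-wall tiles, more than 100 cells away in opposite directions. One of them is at least 99 levels below $f$, a contradiction. ∎

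*Proof of Lemma 2.* A gauge of scale $r$ is hit only by two tiles of one input at distance at least $r$. So the scales that occur are bounded in terms of $S$. By Lemmas 6–8 every job runs as described, and its size is bounded in terms of its scale. Each input face holds at most one visitor. Hence all producible assemblies have bounded size.

An uncaptured input can accept a primer. A printed device can proceed until it is armed, can then accept a seed, and can then proceed until its machine starts. A machine can always advance, or else is waiting for something that can fall off. None of these is terminal.

Everything else breaks up into printed copies $\alpha_s$, pieces or parts of pieces, single tiles, fingertips with their covers, and roots with their caps. All but the copies have at most 4 tiles. Once its signals are executed, a copy is terminal by Lemma 7, since it shows no $g$ and no socket for a call, cap, or seed. ∎

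*Proof of Lemma 3.* Each input face yields at most one seed, and each input is captured at most once. So boundedly many jobs are started by seeds and captures. Every other job is started by a hit, and prints devices of a larger scale than the job that printed its gauge. Scales are bounded and each job prints finitely many devices. The total number of jobs is therefore bounded, independently of the supply of tiles.

Choose a supply larger than the total demand of these jobs and seeds. Primers may be used up, but they have their own tile types and each binds only once. Every assembly sequence is then finite, and in a maximal one every job finishes.

Suppose an input $X$ with at least two tiles is uncaptured at the end of a maximal sequence. Some job has run. Indeed, some primer has visited an input, and if no job had run, a free tile could have followed it to a `seed` socket, become a seed, and been capped.

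Consider the last moment at which a seed landed, a seed was capped, or an input was captured. The resulting job printed all devices of scale 1. Let $r$ be the largest scale printed by this job or its descendants, and consider the devices of that scale which they printed. None received a seed or captured an input, by the choice of the moment. None was hit, by the choice of $r$. So all are still armed, and by Lemma 4 one of them can dock with $X$. This contradicts maximality.

Hence every such input is captured, and its job prints two copies. ∎

*Proof of Theorem 1.* The inputs are uniformly covered. Lemma 2 gives conditions 2 and 4 of Definition 2, with junk bound 4. Lemma 3 gives finite completion.

With infinite counts, untouched inputs and tiles remain at every stage. By Lemma 3, one more input of any shape can always be exchanged for two terminal copies, which gives conditions 1 and 3. The one-cell shape needs no trap, since every spent jig is a terminal assembly of that shape. ∎

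## 4 Beyond Shape Replication

Between scanning and printing, the shape is a word on a Turing machine tape. A change to step 2 of the job therefore applies any computable map from shapes to shapes, as the encoder and decoder of [2] also allow.

The method has costs. It makes no attempt to save tiles. A finite run ends with some armed devices left over, although they are not terminal, since any further seed can dismantle one. Finally, Lemma 5 uses the rule that supertiles are rigid and cannot pass through one another. The proof does not carry over to models that drop this rule, such as the one with flexible bonds in [3].

## References

1. Z. Abel, N. Benbernou, M. Damian, E. D. Demaine, M. L. Demaine, R. Flatland, S. D. Kominers, and R. Schweller. Shape replication through self-assembly and RNase enzymes. *SODA 2010*, 1045–1064.
2. A. Alseth, D. Hader, and M. J. Patitz. Universal shape replication via self-assembly with signal-passing tiles. arXiv:2206.03908. *DNA 28*, LIPIcs 238, 2:1–2:24, 2022. Journal version in *Natural Computing*, 2024.
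3. A. Alseth, D. Hader, and M. J. Patitz. Self-replication via tile self-assembly. *DNA 27*, LIPIcs 205, 3:1–3:22, 2021.
4. A. A. Cantu, A. Luchsinger, R. Schweller, and T. Wylie. Signal passing self-assembly simulates tile automata. *ISAAC 2020*, LIPIcs 181, 53:1–53:17.
5. C. Chalk, E. D. Demaine, M. L. Demaine, E. Martinez, R. Schweller, L. Vega, and T. Wylie. Universal shape replicators via self-assembly with attractive and repulsive forces. *SODA 2017*, 225–238.
6. S. P. Fekete, R. Gmyr, S. Hugo, P. Keldenich, C. Scheffer, and A. Schmidt. CADbots: Algorithmic aspects of manipulating programmable matter with finite automata. arXiv:1810.06360.
7. B. Fu, M. J. Patitz, R. T. Schweller, and R. Sheline. Self-assembly with geometric tiles. arXiv:1104.2809.
8. J. Hendricks, M. J. Patitz, and T. A. Rogers. Replication of arbitrary hole-free shapes via self-assembly with signal-passing tiles. *UCNC 2015*, LNCS 9252, 202–214.
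9. L. Moser. Problem 66-11: Moving furniture through a hallway. *SIAM Review* 8(3):381, 1966.
10. J. E. Padilla, M. J. Patitz, R. T. Schweller, N. C. Seeman, S. M. Summers, and X. Zhong. Asynchronous signal passing for tile self-assembly: Fuel efficient computation and efficient assembly of shapes. *International Journal of Foundations of Computer Science* 25(4):459–488, 2014.
11. D. Soloveichik and E. Winfree. Complexity of self-assembled shapes. *SIAM Journal on Computing* 36(6):1544–1569, 2007.
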